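\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{note}{Remark}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dfd}{d_{\mathrm{FD}}}
\newcommand{\Mr}{M_{\mathrm{rev}}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\dotleq}{\mathrel{\dot\leq}}

\begin{document}
\title{The Optimal DMT of Arbitrary Half-Duplex Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diversity-multiplexing gain tradeoff (DMT) of slow-fading networks with half-duplex relays has been known only for special topologies. This paper treats every network with one source and one sink, allows any number of antennas at each node, and optimizes over all protocols.

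For bidirectional networks, which include all the parallel-path and layered networks of Sreeram, Birenjith and Kumar, we determine the DMT exactly. It equals the bound obtained when a genie who sees every channel chooses the schedule. It is attained with channel knowledge at the sink alone and with block lengths that do not grow with the SNR. The DMT is the value of a finite-dimensional program, so it is piecewise algebraic, and an algorithm can decide whether a given network has full-duplex performance.

When links are one-way, the genie bound can fail. We show that the DMT of any network is the inverse of the value of a game in which each relay answers with one bit: listen or transmit. An explicit strategy in this game shows that, at small multiplexing gain $r$, no network loses more than a fraction $6r$ of its full-duplex rate. Finally, the game cannot be replaced by an efficiently computable formula, since approximating the DMT of an acyclic network is NEXP-hard.
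\end{abstract}

\section{Introduction}

With full-duplex relays, the DMT \cite{ZheTse} of a slow-fading network is known: quantize-map-and-forward (QMF) relaying attains the cut-set bound on every topology \cite{ADT}. Half-duplex relays must also decide when to listen, and they must do so without seeing the channels ahead of them. Sreeram, Birenjith and Kumar \cite{Part2} found schedules that attain the full-duplex bound on parallel-path networks and on some layered networks. They identified the optimal scheduling of general networks as an open problem \cite{Part1}.

Other topologies have been solved one at a time. They include two-hop networks without a direct link \cite{GBK}, isolated relays \cite{PAT}, multi-antenna chains \cite{GKGP}, and one multi-antenna relay with a switching time chosen from global channel knowledge \cite{KarVar}. Kolte, \"Ozg\"ur and Diggavi \cite{KOD} treated one relay with unequal link strengths, and two parallel relays. They showed that the optimal schedule may have to depend on the channel, and that global channel knowledge may be strictly better than receiver knowledge. They too state that the general problem is open. Here we treat all networks at once.

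\subsection{Classification of Networks}

\begin{defn}
A \emph{network} is a directed graph $(V,E)$ with a source $s$ and a sink $t$, in which every node has a directed path to $t$. The other nodes are relays. Node $v$ has $n_v$ antennas, and $N=\sum_v n_v$. The network is \emph{bidirectional} if the reverse of every link is a link, and \emph{acyclic} if it has no directed cycle.
\end{defn}

The KPP, KPP(I), KPP(D), KPP(I,D) and layered networks of \cite{Part2} are bidirectional. The networks of \cite{KOD} are acyclic.

A \emph{cut} is a set $\omega\subset V$ with $s\in\omega$ and $t\notin\omega$. A link $(u,v)$ has $n_un_v$ fading coefficients. Let $M$ be the least number of coefficients on the links leaving a cut, and $\Mr$ the least number on the links entering a cut. In a bidirectional network, $\Mr=M$.

\subsection{Setting and Channel Model}

In each slot, each node either transmits or listens. A listening node $v$ receives
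\begin{equation*}
\mathbf{y}_v=\sum_{u}\bH_{vu}\mathbf{x}_u+\mathbf{w}_v ,
\end{equation*}
where $u$ ranges over the transmitting nodes with $(u,v)\in E$. We write $\bH$ for the collection of all fading coefficients and $\|\bH\|$ for its Euclidean norm. Logarithms are to base $2$. The symbols $\doteq$ and $\dotleq$ compare exponents of the SNR $\rho$, as in \cite{ZheTse}.

\subsubsection{Assumptions}
\begin{enumerate}
\item Fading coefficients and noise samples are i.i.d.\ $\mathcal{CN}(0,1)$. The fading is constant over a block.
\item For every channel realization, the power of each antenna, averaged over the block, the message and the noise, is at most $\rho$.
\item As in \cite{Part2}, a node has channel state information (CSI) about its upstream links. A link $(p,q)$ is \emph{upstream} of $v$ if $q=v$ or there is a directed path from $q$ to $v$. We write $\bH_{[v]}$ for the coefficients of these links. The sink knows all of $\bH$.
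\end{enumerate}

A \emph{protocol} of length $n$ and rate $R$ carries one of $\lceil 2^{nR}\rceil$ equiprobable messages. In each slot, every node chooses its mode and its symbol as arbitrary measurable functions of its CSI and its past observations, and of the message if it is the source. Let $P_e^*(R,\rho)$ be the infimum of the error probability over all protocols of rate $R$.

\begin{defn}
The \emph{tradeoff} of a probability $P(R,\rho)$ at $r>0$ is the supremum of the numbers $D\ge0$ such that, for every $r'<r$, $P(r'\log\rho,\rho)\le\rho^{-D}$ for all large $\rho$. The DMT $d(r)$ of a network is the tradeoff of $P_e^*$.
\end{defn}

This is the usual definition, made left-continuous in $r$.

\subsection{Background}

\subsubsection{Cut-Set Bounds}
For disjoint node sets $A,B$, let $\bH_{A\to B}$ be the channel matrix from $A$ to $B$, and put
\begin{equation*}
C(A\to B)=\log\det(I+\rho\,\bH_{A\to B}\bH_{A\to B}^\dagger).
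\end{equation*}
This quantity is nondecreasing and subadditive in each of $A$ and $B$.

A \emph{state} $\sigma$ is a set of transmitting relays. Let $\bH_{\omega,\sigma}$ be the matrix from $\omega\cap(\sigma\cup\{s\})$ to $V\setminus(\omega\cup\sigma)$, and $C_{\omega,\sigma}$ the corresponding log-determinant. Put
\begin{align*}
C_{\mathrm{FD}}&=\min_\omega C(\omega\to V\setminus\omega),\\
C^*&=\max_\lambda\min_\omega\sum_\sigma\lambda_\sigma C_{\omega,\sigma},
\end{align*}
where $\lambda$ ranges over distributions on states. The \emph{full-duplex bound} $\dfd$ and the \emph{genie bound} $d^*$ are the tradeoffs of $\Pr\{C_{\mathrm{FD}}<R\}$ and $\Pr\{C^*<R\}$. QMF attains $\dfd$ with full-duplex relays \cite{ADT}, and attains $d^*$ if all nodes are told $\bH$ \cite{OzgDig}.

With probability $\doteq\rho^{-M}$, all coefficients leaving a minimum cut have $|h|^2\le1/\rho$. Hence $d^*\le\dfd\le M$.

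\subsubsection{Results Used from the Literature}

\begin{thm}[\cite{ZheTse}]\label{thm:zt}
For a $p\times q$ Rayleigh matrix $\mathbf G$ and $0<r<\min\{p,q\}$,
\begin{equation*}
\Pr\{\log\det(I+\rho\mathbf{GG}^\dagger)<r\log\rho\}\doteq\rho^{-d_{p,q}(r)},
\end{equation*}
where $d_{p,q}$ interpolates linearly between the values $(p-j)(q-j)$ at integers $j$.
\end{thm}

\begin{thm}[Resolution of singularities \cite{Hir,BM}]\label{thm:res}
Given finitely many nonzero polynomials $f$ on $\mathbb C^m$, there are a complex manifold $Y$, a proper holomorphic map $\psi:Y\to\mathbb C^m$ that is an isomorphism outside a proper algebraic subset, and smooth hypersurfaces $E_1,\dots,E_q\subset Y$ with the following property. Each $y\in Y$ is the centre of a chart in which the $E_i$ through $y$ are coordinate hyperplanes $z_i=0$, and in which, up to nonvanishing factors,
\begin{equation*}
f\circ\psi=\prod_{i:\,y\in E_i}z_i^{m_i(f)},\qquad \det D\psi=\prod_{i:\,y\in E_i}z_i^{c_i-1}.
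\end{equation*}
The integers $m_i(f)\ge0$ and $c_i\ge1$ do not depend on $y$. For rational polynomials, these data can be computed by an algorithm.
\end{thm}

\begin{thm}[Scaled-up PCP theorem \cite{BFL,ALMSS}, {\cite[Ch.~11]{AB}}]\label{thm:pcp}
Every language $\mathcal L\in\mathrm{NEXP}$ has a polynomial-time randomized verifier that reads a constant number of bits, nonadaptively, from a proof of exponential length. If the input is in $\mathcal L$, some proof is always accepted. Otherwise every proof is accepted with probability at most $1/2$.
\end{thm}

\subsection{Results}

Our main results are as follows (see Table~\ref{tab}).
\begin{enumerate}
\item The DMT of every network is determined by a game with one-bit answers. This follows from upper and lower bounds that hold at every SNR.
\item In every network, one explicit schedule matches the full-duplex DMT up to a relative rate loss of order $r$.
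\item Every bidirectional network attains the genie bound, with CSI at the sink only. Its DMT is the value of a finite program in which the SNR does not appear.
\item Approximating the DMT of an acyclic network is NEXP-hard.
\end{enumerate}
The program in 3) is not a closed form, and the formula in 1) involves a limit in the SNR. Result 4) shows that some such complexity is unavoidable for one-way links.

\begin{table*}
\caption{Summary of Results}\label{tab}
\centering
\begin{tabular}{||c|c|c|c||}
\hline\hline
Network (any antennas) & CSI & DMT & Reference\\
\hline\hline
Arbitrary & Upstream & Exact: inverse of the game value & Theorem~\ref{thm:game}\\
\hline
Arbitrary, $r\le1/8$ & Upstream & Between $\dfd(r/(1-6r))$ and $\dfd(r)$ & Theorem~\ref{thm:near}\\
\hline
Bidirectional & Sink only & Exact: $d^*(r)$, a finite program & Theorems~\ref{thm:two}, \ref{thm:formula}\\
\hline
Acyclic & Upstream & NEXP-hard to approximate & Theorem~\ref{thm:hard}\\
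\hline\hline
\end{tabular}
\end{table*}

\subsection{Outline}

Section~\ref{sec:game} characterizes the DMT of arbitrary networks, and Section~\ref{sec:near} compares it with the full-duplex DMT. Section~\ref{sec:two} solves bidirectional networks. Section~\ref{sec:hard} concerns acyclic networks. The two longer proofs are in the appendices.

\section{Arbitrary Half-Duplex Networks}\label{sec:game}

\subsection{The Scheduling Game}

\begin{defn}
A \emph{rule} $\phi$ assigns to each relay $v$ a measurable function of $\bH_{[v]}$ with values in \{listen, transmit\}. It produces a state $\phi(\bH)$. For $0<\delta\le1$, a \emph{$\delta$-adversary} is a joint law $\pi$ of a channel and a cut, whose channel marginal has density at most $1/\delta$ with respect to the fading law. The \emph{value} of the game is
\begin{equation*}
\val(\rho,\delta)=\inf_\pi\sup_\phi\ \E_\pi\,C_{\omega,\phi(\bH)} .
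\end{equation*}
\end{defn}

For example, the adversary may condition on any event of probability at least $\delta$. No codes, block lengths or time fractions appear in the game.

\begin{thm}\label{thm:game}
Let $\kappa=N\log(1+N)+15N$. The following hold for every network, $\rho$ and $\delta$.
\begin{enumerate}
\item A protocol with rate $R$ and error probability $P_e$ satisfies $R(1-P_e/\delta)\le\val(\rho,\delta)+\kappa$.
\item If $0<R<\val(\rho,\delta)-\kappa$, then $P_e^*(R,\rho)<\delta$.
\end{enumerate}
Consequently, with $\sup\emptyset=0$,
\begin{equation}\label{eq:dmt}
d(r)=\sup\Big\{D\ge0:\ \liminf_{\rho\to\infty}\frac{\val(\rho,\rho^{-D})}{\log\rho}\ge r\Big\}.
\end{equation}
\end{thm}

We prove the theorem after three lemmas.

\subsection{Every Protocol Induces a Rule}

\begin{lem}\label{lem:conv}
For every protocol of rate $R$ there is a random rule $\phi$, independent of $\bH$, such that for every realization $H$ and every cut $\omega$,
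\begin{equation*}
R(1-P_e(H))\le\E_\phi\,C_{\omega,\phi(H)}(H)+\kappa .
\end{equation*}
Here $P_e(H)$ is the error probability given $\bH=H$. In particular, $d\le d^*$.
\end{lem}

\begin{proof}
If $(u,v)\in E$, every link upstream of $u$ is upstream of $v$. By induction on time, everything that $v$ hears or does is therefore a function of $\bH_{[v]}$, the message $\mathbf m$ and the noise. Draw $\mathbf m$, the noise and a uniformly random slot. The modes of the relays in that slot define the random rule $\phi$.

Fix $H$ and $\omega$. Let $\sigma_j$ be the state in slot $j$, and $\mathbf Y_j$ the observations of the nodes outside $\omega$. We let the sink observe even when it transmits, which only adds information. By Fano's inequality,
\begin{equation*}
nR(1-P_e(H))\le1+\sum_{j}\big[N+I(\mathbf m;\mathbf Y_j\mid\mathbf Y^{j-1},\sigma_j)\big],
\end{equation*}
because $\sigma_j$ has entropy at most $N$.

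The symbols sent by nodes outside $\omega$ are functions of $\mathbf Y^{j-1}$. Given $\sigma_j=\sigma$, subtracting them leaves $H_{\omega,\sigma}\mathbf x_j$ plus fresh noise. Let $p_{j,\sigma}=\E[\|\mathbf x_j\|^2\mid\sigma_j=\sigma]$. The Gaussian entropy bound shows that the conditional mutual information is at most
\begin{equation*}
\log\det(I+p_{j,\sigma}H_{\omega,\sigma}H_{\omega,\sigma}^\dagger)\le C_{\omega,\sigma}+N\log\Big(1+\frac{p_{j,\sigma}}{\rho}\Big).
\end{equation*}
The average of $p_{j,\sigma_j}$ over the block is at most $N\rho$, so Jensen's inequality gives the stated bound.

Minimizing over $\omega$ gives $R(1-P_e(H))\le C^*(H)+\kappa$. If $r'<r''$, a protocol of rate $r''\log\rho$ thus has $P_e(H)$ bounded away from zero on $\{C^*<r'\log\rho\}$, for large $\rho$. Hence $d\le d^*$.
\end{proof}

\begin{note}
Bounding the information carried by the switching pattern is standard \cite{Kra,OzgDig}. The lemma extends to all networks the receiver-CSI bound of \cite{KOD}.
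\end{note}

\subsection{Every Schedule Can Be Used}

The next lemma is a finite-length form of QMF \cite{ADT}. What matters is that one random code serves all channels and all schedules.

\begin{lem}\label{lem:code}
There is a random code, depending only on $\rho$ and on the number $J$ of messages, with the following property. Let the states $\sigma_1,\dots,\sigma_L$ be repeated $k>N$ times. Suppose that each relay knows its own modes, and that the sink knows $H$ and the states. Then the error probability, averaged over the code, is at most
\begin{equation*}
(J-1)\,2^{15NkL-(k-N)L\bar C},\qquad \bar C=\min_\omega\frac1L\sum_{l=1}^LC_{\omega,\sigma_l}.
\end{equation*}
Every symbol of the code has power at most $\rho$.
\end{lem}

\begin{proof}
See Appendix~\ref{app:code}.
\end{proof}

Given rules $\phi_1,\dots,\phi_L$, apply the lemma with $\sigma_l=\phi_l(\bH)$. Average over $\bH$, fix a code that is no worse than the average, and let $k\to\infty$. This gives
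\begin{equation}\label{eq:ach}
P_e^*(R,\rho)\le\Pr\{\bar C\le R+15N+1\}.
\end{equation}

\subsection{One Schedule Against All Adversaries}

\begin{lem}\label{lem:mm}
If $\val(\rho,\delta)>R$, there are rules $\phi_1,\dots,\phi_L$ such that $\frac1L\sum_l\E_\pi C_{\omega,\phi_l(\bH)}>R$ for every $\delta$-adversary $\pi$.
\end{lem}

\begin{proof}
An adversary is a family of densities $f_\omega\ge0$ with $\sum_\omega f_\omega\le1/\delta$ and $\E\sum_\omega f_\omega=1$. These families form a convex, weakly compact subset of $L^2$. The payoff of a rule is linear and weakly continuous on this set, since every $C_{\omega,\sigma}$ is in $L^2$.

Against each adversary, some rule earns more than $R$. By compactness, finitely many rules, say $q$, suffice for this. Their payoff vectors form a compact convex subset of $\mathbb R^q$ that is disjoint from $(-\infty,R]^q$. Strict separation gives a probability vector on the $q$ rules whose average payoff exceeds $R$ by a uniform margin. Approximate this vector by a rational one, and repeat the rules accordingly.
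\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Average Lemma~\ref{lem:conv} over an adversary $\pi$, and use $\E_\pi P_e(\bH)\le P_e/\delta$. This gives 1).

For 2), take the rules of Lemma~\ref{lem:mm} at level $R+\kappa$. Suppose that $\{\bar C\le R+\kappa\}$ had probability at least $\delta$. An adversary could condition on this event and choose the minimizing cut, which contradicts the lemma. So its probability is less than $\delta$, and \eqref{eq:ach} gives 2).

If $D$ belongs to the set in \eqref{eq:dmt}, then 2) gives $d(r)\ge D$. If $0\le D<d(r)$, then for every $r'<r$ there are protocols of rate $r'\log\rho$ with $\rho^DP_e\to0$. By 1), $D$ belongs to the set.
\end{proof}

\begin{note}
The theorem also holds if each relay knows only its incoming links, as in \cite{KOD}, while the sink knows $\bH$. A rule can be approximated in probability by one that depends on a finite quantization of $\bH_{[v]}$. The quantized values can be passed downstream in a preamble, by on-off keying with repetition. Since all links are almost surely nonzero, a long preamble fails with arbitrarily small probability, and its length is negligible as $k\to\infty$.
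\end{note}

\section{Comparison with Full-Duplex Networks}\label{sec:near}

A channel-independent schedule can lose a constant fraction of the rate, however small $r$ is. On a two-hop line, for example, it loses one half. We now show that a simple adaptive schedule avoids this in every network. Let $n_{\min}=\min_vn_v$ and $\nu=\max\{1/2,\,n_{\min}/4\}$.

\begin{thm}\label{thm:near}
For every network and $0<r\le\nu/4$,
\begin{equation*}
\dfd\Big(\frac{r}{1-3r/\nu}\Big)\le d(r)\le\dfd(r).
\end{equation*}
\end{thm}

\begin{proof}
The upper bound follows from Lemma~\ref{lem:conv}. Call a link $(u,v)$ \emph{good} if $C(\{u\}\to\{v\})\ge\nu\log\rho$, and \emph{bad} otherwise. For $p,q\ge n_{\min}$ we have $d_{p,q}(1/2)\ge pq/2$ and $d_{p,q}(n_{\min}/4)\ge9pq/16$. By Theorem~\ref{thm:zt}, the link is bad with probability $\dotleq\rho^{-n_un_v/2}$.

Let $S$ be the set of nodes reachable from $s$ by good links, and $T$ the set of nodes that reach $t$ by good links. Whether $v\in S$ is a function of $\bH_{[v]}$.

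Fix $r_1<r$ and a rational $\tau\in(4r_1/\nu,4r/\nu)$. For a fraction $1-\tau$ of the time, the relays in $S$ transmit and the others listen. The remaining time is shared equally among all states.

Consider a cut $\omega$. If a good link leaves $\omega$, it is active at least a fraction $\tau/4$ of the time, so the average value of the cut exceeds $r_1\log\rho$. Otherwise $S\subseteq\omega$ and $T\cap\omega=\emptyset$. The first phase then has value at least $C(S\to T)$. By subadditivity in both arguments, a uniformly random state has mean value at least $C(S\to T)/4$. So the average value is at least $(1-3r/\nu)C(S\to T)$.

Thus $\bar C<r_1\log\rho$ implies that $S$ and $T$ are disjoint and that
\begin{equation}\label{eq:block}
C(S\to T)<r_2\log\rho,\qquad r_2=\frac{r_1}{1-3r/\nu}.
\end{equation}

Fix disjoint values of $S$ and $T$, and let $X=V\setminus(S\cup T)$. Let $e_1$ and $e_2$ count the coefficients on links from $S$ to $X$ and from $X$ to $T$. All these links must be bad. They are independent of each other and of the links from $S$ to $T$. So these values of $S$ and $T$ occur together with \eqref{eq:block} with probability
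\begin{equation}\label{eq:transfer}
\dotleq\rho^{-\min\{e_1,e_2\}}\Pr\{C(S\to T)<r_2\log\rho\}.
\end{equation}

Suppose that $e_1\le e_2$. Then \eqref{eq:transfer} has the same exponent as the probability that \eqref{eq:block} holds and all coefficients from $S$ to $X$ have $|h|^2\le1/\rho$. On that event the cut $S$ gives $C_{\mathrm{FD}}<r_2\log\rho+O(1)$. If $e_2<e_1$, use the cut $V\setminus T$ in the same way. Summing over $S$ and $T$,
\begin{equation*}
\Pr\{\bar C<r_1\log\rho\}\dotleq\Pr\{C_{\mathrm{FD}}<r_2\log\rho+O(1)\}.
\end{equation*}
The theorem follows from \eqref{eq:ach}.
\end{proof}

\begin{note}
The relative rate loss is at most $\min\{6r,\,12r/n_{\min}\}$. Its order in $r$ cannot be improved: the single-antenna two-hop line has $d(r)=\dfd(r/(1-r))$ \cite{GKGP}. We do not know the best constant.
\end{note}

\section{Bidirectional Networks}\label{sec:two}

In a bidirectional network every link is upstream of every node, so Assumption 3 is generous. In this section we use CSI only at the sink, as the protocols of \cite{Part2} do.

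\subsection{Achieving the Genie Bound}

The sink can compute the best schedule, but it must announce it over links that fade. The announcement does not have to reach every node. It has to reach the source, and it fails to do so only when a whole reverse cut fades. In a bidirectional network, that is as rare as the fading of a forward cut.

\begin{thm}\label{thm:two}
For every network,
\begin{equation*}
\min\{d^*(r),\Mr\}\le d(r)\le d^*(r).
\end{equation*}
For every $r'<r$ and every $D$ below the lower bound, error probability at most $\rho^{-D}$ at rate $r'\log\rho$ is achieved, for large $\rho$, with CSI at the sink only and a block length independent of $\rho$. In particular, $d=d^*$ for every bidirectional network.
\end{thm}

\begin{proof}
The upper bound is in Lemma~\ref{lem:conv}. The last sentence follows from $d^*\le M=\Mr$. For the lower bound, fix $r''\in(r',r)$ and $\epsilon\in(0,1)$ with
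\begin{equation*}
(1-\epsilon)\Mr>D,\qquad r_0:=\frac{r''-N\epsilon}{1+\epsilon}>r'.
\end{equation*}

\emph{Step 1: The plan.} Call a link \emph{usable} if one of its coefficients has $|h|^2\ge\rho^{\epsilon-1}$. Let $W$ be the set of nodes reachable from $t$ by usable links, including $t$. No usable link leaves $W$. If $s\notin W$, then $V\setminus W$ is a cut that no usable link enters. Therefore
\begin{equation}\label{eq:ctrl}
\Pr\{s\notin W\}\le2^N\rho^{-(1-\epsilon)\Mr}.
\end{equation}

Suppose that $s\in W$, and let $C_W^*$ be the genie rate of the subnetwork on $W$. A cut $\omega$ of the subnetwork is also a cut of the whole network. Deleting the receivers outside $W$ lowers $C_{\omega,\sigma}$ by at most $C(\omega\to V\setminus W)$. By Hadamard's inequality,
\begin{equation}\label{eq:sub}
C_W^*\ge C^*-N\log(1+N\rho^\epsilon).
\end{equation}

Let $\lambda$ be optimal for the subnetwork, and put $L_0=\lceil2^N/\epsilon\rceil$ and $L=L_0+2^N$. Give $\lceil L_0\lambda_\sigma\rceil$ slots to each state $\sigma$, and pad the schedule to length $L$. On the subnetwork this schedule has $\bar C\ge C_W^*/(1+\epsilon)$.

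The \emph{plan} consists of $W$ and the schedule. It lies in a finite set that does not depend on $\rho$.

\emph{Step 2: The announcement.} There are $|V|$ rounds. Each round has one slot for every pair formed by an antenna and a possible plan. In that slot the antenna sends $\sqrt\rho$ if its node has learned that plan, and sends zero otherwise. All other nodes listen. A node learns the plan of the slot if it receives a sample of modulus greater than $\rho^{\epsilon/4}$. Initially only the sink knows the plan.

The total length $n_0$ is independent of $\rho$. Except with probability $O(e^{-\rho^{\epsilon/2}})$, all noise samples have modulus below $\rho^{\epsilon/4}$. In that case no node learns a false plan. A pulse sent on the strong coefficient of a usable link arrives with modulus at least $\rho^{\epsilon/2}-\rho^{\epsilon/4}>\rho^{\epsilon/4}$. So every node of $W$ learns the plan.

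A node that has no plan, or is not in the set $W$ named by the plan, stays silent from now on. The active nodes are thus exactly those of $W$, and the sink knows this.

\emph{Step 3: The data.} Run the code of Lemma~\ref{lem:code} on $W$ for $k$ periods, with $J=\lceil\rho^{r'(n_0+kL)}\rceil$ messages. Suppose that $s\in W$ and $C^*\ge r''\log\rho$. By \eqref{eq:sub}, the error probability is
\begin{equation*}
\dotleq\rho^{\,r'(n_0+kL)-(k-N)Lr_0}.
\end{equation*}
This is at most $\rho^{-D-1}$ for a large fixed $k$. The excluded events have probability $o(\rho^{-D})$, by \eqref{eq:ctrl} and because $D<d^*(r)$. Finally, fix a code that is no worse than the average.
\end{proof}

\subsection{A Finite Formula for the DMT}

Regard the nonzero minors $f$ of all the matrices $\bH_{\omega,\sigma}$ as polynomials in the fading coefficients, and apply Theorem~\ref{thm:res} to them. Let $\Delta$ be the set of $\alpha\in[0,\infty)^q$ such that the $E_i$ with $\alpha_i>0$ have a common point. Define
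\begin{align*}
\gamma_{\omega,\sigma}(\alpha)&=\max_f\Big(\deg f-\sum_im_i(f)\alpha_i\Big),\\
\Gamma(\alpha)&=\max_\lambda\min_\omega\sum_\sigma\lambda_\sigma\gamma_{\omega,\sigma}(\alpha),
\end{align*}
where $f$ ranges over the nonzero minors of $\bH_{\omega,\sigma}$, including the empty minor $1$.

\begin{thm}\label{thm:formula}
For every network,
\begin{equation}\label{eq:formula}
d^*(r)=\inf\Big\{\sum_ic_i\alpha_i:\ \alpha\in\Delta,\ \Gamma(\alpha)<r\Big\}.
\end{equation}
This is the DMT of the network if it is bidirectional.
\end{thm}

\begin{proof}
Let $\hat d$ be the infimum. By the Cauchy--Binet formula,
\begin{equation*}
2^{C_{\omega,\sigma}}=\sum_f\rho^{\deg f}|f(\bH)|^2 .
\end{equation*}
Take a chart of Theorem~\ref{thm:res}, shrunk and rescaled to a closed unit polydisc. Write $|z_i|^2=\rho^{-\alpha_i}$ for the $E_i$ through its centre, and set the other $\alpha_i$ to zero. Then $\alpha\in\Delta$ and, uniformly on the chart,
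\begin{equation}\label{eq:chart}
C^*=\Gamma(\alpha)\log\rho+O(1).
\end{equation}
Up to constant factors, the fading law pulls back to the density $\prod_i|z_i|^{2c_i-2}$. Under this density the variables $|z_i|^{2c_i}=\rho^{-c_i\alpha_i}$ are independent and uniform on $[0,1]$.

Let $r'<r$. By \eqref{eq:chart}, for large $\rho$ the event $C^*<r'\log\rho$ forces $\sum_ic_i\alpha_i\ge\hat d$. Within a chart this has probability $\dotleq\rho^{-\hat d}$. Since $\psi$ is proper, finitely many charts cover the preimage of $\{\|\bH\|\le1\}$.

Next, $C^*$ is nondecreasing along rays, and the norm and direction of $\bH$ are independent. So conditioning on $\|\bH\|\le1$ can only increase the probability that $C^*<r'\log\rho$. Hence $d^*(r)\ge\hat d$.

Conversely, take $\alpha\in\Delta$ and $r'$ with $\Gamma(\alpha)<r'<r$. Use a chart centred at a common point of the $E_i$ with $\alpha_i>0$. The event that $|z_i|^2\le\rho^{-\alpha_i}$ for these $i$ has probability $\doteq\rho^{-\sum_ic_i\alpha_i}$. Since $\Gamma$ is nonincreasing, \eqref{eq:chart} gives $C^*<r'\log\rho$ on this event for large $\rho$. Hence $d^*(r)\le\hat d$.
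\end{proof}

\begin{cor}
The DMT of a bidirectional network is a semialgebraic function of $r$, and an algorithm computes it exactly from the network. It is decidable whether the network has the full-duplex DMT.
\end{cor}

\begin{proof}
Formula \eqref{eq:formula} is a first-order formula over the reals, with computable integer data. The same proof gives such a formula for $\dfd$, with $\min_\omega\gamma_{\omega,\omega\setminus\{s\}}$ in place of $\Gamma$. Apply the Tarski--Seidenberg theorem.
\end{proof}

\begin{note}
If all minors are monomials, $\psi$ can be the identity. Then $\alpha$ lists the fading exponents, $c_i=1$, and $\gamma_{\omega,\sigma}$ is the weight of a maximum matching with weights $1-\alpha_i$. This applies to the single-antenna KPP networks with two paths of different parity, which were left open in \cite{Part2}. Their underlying graph is an odd cycle, so the bipartite graph of each cut matrix is a forest.

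Computing volume exponents by resolution of singularities is classical \cite{Ati}. It was applied to noncoherent fading channels in \cite{Rie}.
\end{note}

\section{Acyclic Networks}\label{sec:hard}

Without a return path, two relays may have to coordinate their modes while each sees a different part of the channel. They are then in the position of two provers who cannot communicate.

\begin{thm}\label{thm:hard}
Given an acyclic network, with antenna numbers in unary, and integers $r$ and $D$, it is NEXP-hard to distinguish $d(r)\le D$ from $d(r)\ge D+1$. This holds even among networks with $d^*(r)\ge D+1$.
\end{thm}

\begin{proof}
See Appendix~\ref{app:hard}.
\end{proof}

Since $\mathrm P\ne\mathrm{NEXP}$, no polynomial-time algorithm approximates the DMT to within $1/3$. Unless $\mathrm{EXP}=\mathrm{NEXP}$, no exponential-time algorithm does so either. In particular, it would not suffice to solve a linear program over all cuts, states and patterns of failed links.

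The difficulty lies in who knows what. Adding the single link $(t,s)$ to a network of the reduction leaves $d^*$ unchanged and makes $\Mr\ge D+1$. By Theorem~\ref{thm:two}, the DMT at $r$ is then always at least $D+1$.

\begin{note}
Selecting the best half-duplex route with known gains is NP-hard \cite{Ezz}. Hardness caused by decentralized information is familiar in control \cite{PapTsi}, and nonlocal games were embedded in multiple-access channels in \cite{Led}. Our reduction uses multi-antenna relays. We do not know whether it can be carried out with single antennas.
\end{note}

\appendices

\section{Proof of Lemma~\ref{lem:code}}\label{app:code}

Let $n=kL$. Each listening antenna rounds its sample to the nearest Gaussian integer. The \emph{history} of a relay is the sequence of its earlier rounded observations, with blanks for the slots in which it transmitted. The history of the source is the message.

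For each node, slot and possible history, the code contains an independent vector whose entries are i.i.d.\ uniform on the disc of radius $\sqrt\rho$. A transmitting node sends the vector indexed by the current slot and its history. The sink decodes by maximum likelihood from its rounded observations.

Let $g(q|u)$ be the probability that $u$ plus noise rounds to $q$. Since $((z-c)^+)^2\ge z^2/2-c^2$ for $z,c\geq0$,
\begin{equation*}
g(q|u)\le\pi^{-1}e^{-((|q-u|-1/\sqrt2)^+)^2}\le e^{-|q-u|^2/2}.
\end{equation*}
Also $\sum_qe^{-|q-u|^2/4}\le(1+2\sqrt\pi)^2<21$. Therefore
\begin{align}
\sum_{q,q'}\sqrt{g(q|u)g(q'|u')}&\le21^2,\label{eq:free}\\
\sum_{q}\sqrt{g(q|u)g(q|u')}&\le21\,e^{-|u-u'|^2/8}.\label{eq:tied}
\end{align}

Let $\mathbf q$ denote the array of all rounded observations in the block. By the Bhattacharyya bound and the subadditivity of the square root, the probability that a message $m'\ne m$ is at least as likely as the sent message $m$ is at most
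\begin{equation}\label{eq:bhat}
\sum_{\mathbf q,\mathbf q'}\sqrt{P(\mathbf q|m)P(\mathbf q'|m')}.
\end{equation}
The sum is over pairs of arrays that agree at the sink.

For such a pair, let $\omega_j$ consist of $s$ and the relays whose two histories differ at the start of slot $j$. These sets form a chain of cuts $\omega_1\subseteq\dots\subseteq\omega_{n+1}$. There are at most $(n+1)^N\le2^{Nn}$ chains. Fix one.

Each term of \eqref{eq:bhat} is a product over slots, and different slots use independent code vectors. So its expectation over the code factorizes. In slot $j$, the two inputs $\mathbf x,\mathbf x'$ are independent at nodes in $\omega_j$ and equal at the other nodes. Hence the $j$th factor depends only on $\omega_j$ and on the observations of slot $j$.

Sum this factor over those observations. They must agree outside $\omega_{j+1}$, so we use \eqref{eq:tied} there and \eqref{eq:free} elsewhere. The result is at most $441^N$. If $\omega_{j+1}=\omega_j=\omega$ and the state is $\sigma$, it is at most
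\begin{align*}
&441^N\,\E\exp\big(-\|H_{\omega,\sigma}(\mathbf x-\mathbf x')\|^2/8\big)\\
&\quad\le441^Ne^{2N}\det\Big(I+\frac\rho4H_{\omega,\sigma}H_{\omega,\sigma}^\dagger\Big)^{-1}\le2^{14N-C_{\omega,\sigma}}.
\end{align*}
Here we used that the uniform density on the disc is at most $e$ times the $\mathcal{CN}(0,\rho)$ density.

The chain grows at most $N$ times, so it is constant throughout at least $k-N$ periods. It therefore contributes at most $2^{14Nn-(k-N)L\bar C}$. Summing over the chains and over $m'$ completes the proof.

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

Fix $\mathcal L\in\mathrm{NEXP}$ and an input $\xi$. We construct a network with two distinguished relays, the \emph{players}. Each low-capacity fading pattern poses a test to the players, and they can pass all tests only if $\xi\in\mathcal L$. We borrow the random permutation of colours from zero-knowledge proofs \cite{GMW}, and the clique gadget from network interdiction \cite{Wood}.

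\subsubsection{Step 1 - The Tests}

For each random string $\zeta$ of the verifier in Theorem~\ref{thm:pcp}, apply the standard reduction from satisfiability to $3$-colouring to its acceptance predicate. This gives a graph $G_\zeta$ of bounded size, computable in polynomial time from $\xi$ and $\zeta$. Different graphs share only the palette triangle and the vertices representing proof bits. If $\xi\in\mathcal L$, their union is $3$-colourable. Otherwise no colouring is proper on more than half of them.

A \emph{question} is either a symbol $*$ or a pair $(v,i)$ of a vertex and a colour $i\in\mathbb Z_3$. Questions are encoded in $\ell$ bits, with $\ell$ polynomial in $|\xi|$. The \emph{triples} of $G_\zeta$ are
\begin{itemize}
\item $\{(v,0),(v,1),(v,2)\}$, for each vertex $v$;
\item $\{*,(u,i),(v,i)\}$, for each edge $uv$ and colour $i$.
\end{itemize}
Let the integer $c_0$ bound their number, and put $\epsilon=1/(18c_0)$. For each member $x$ of a triple there is an \emph{exclusion test} $(x,x)$. For each ordered pair of distinct members of a triple there is an \emph{overlap test} $(x,y)$.

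\begin{lem}\label{lem:tests}
\begin{enumerate}
\item If $\xi\in\mathcal L$, there is a list of six Boolean functions such that a uniformly chosen one, $F$, has the following properties. The bit $F(x)$ is uniform in every test. In every overlap test, $(F(x),F(y))$ equals $(1,0)$ and $(0,1)$ with probability $1/3$ each, and $(0,0)$ and $(1,1)$ with probability $1/6$ each.
\item If $\xi\notin\mathcal L$, there are no jointly distributed random Boolean functions $A,B$ such that $\Pr\{A(x)=B(x)=1\}\le\epsilon$ in every exclusion test and $\Pr\{A(x)=B(y)=1\}\ge1/3-\epsilon$ in every overlap test.
\end{enumerate}
\end{lem}

\begin{proof}
1) Shift a proper colouring by a uniform element of $\mathbb Z_3$. Set $F(*)=1$, and $F(v,i)=1$ exactly when $v$ has colour $i$. Any two members of a triple then differ with probability $2/3$. Finally, complement $F$ with probability $1/2$.

2) Suppose that $A,B$ exist. For distinct members $x,y$ of a triple, the overlap test $(x,y)$ and the exclusion test $(y,y)$ give
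\begin{equation*}
\Pr\{A(x)=1,\ A(y)=0\}\ge1/3-2\epsilon .
\end{equation*}
Of the six ordered pairs in a triple, two have this pattern if $A$ is nonconstant on the triple, and none otherwise. So $A$ is constant on the triple with probability at most $6\epsilon$.

Hence some realization of $A$ is nonconstant on all triples of $G_\zeta$, for at least $2/3$ of the strings $\zeta$. Give each vertex $v$ a colour $i$ with $A(v,i)=A(*)$, whenever one exists. This colouring is proper on all those $G_\zeta$, a contradiction.
\end{proof}

\subsubsection{Step 2 - The Network}

A test can be verified in polynomial time given $\zeta$. By the Cook--Levin theorem, we can construct a 3-CNF formula whose satisfying assignments project exactly onto the tests. Its variables include the bits $x_i$ and $y_i$, and one bit for the type of the test.

Form a graph whose vertices are partial assignments, arranged in $K\ge3$ groups. Each variable has a group containing its two values. Each clause has a group containing its satisfying assignments. One further group contains only the empty assignment $o$. Join two vertices in different groups if they are consistent, and let $\mathcal E$ be the edge set. The $K$-cliques correspond to the satisfying assignments.

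Let $g_\ex$ and $g_\ov$ be the vertices stating that the type is exclusion and overlap. Let $e_i^a$ join $o$ to ``$x_i=1$'', and let $e_i^b$ join $o$ to ``$y_i=1$''. A $K$-clique contains $e_i^a$ exactly when $x_i=1$, and similarly for $e_i^b$. Set
\begin{gather*}
\mu=9216\,c_0|\mathcal E|,\qquad Q=576\,c_0\mu,\\
D=16Q\Big(|\mathcal E|-\binom K2\Big),\qquad r=(4K+1)Q-6\mu .
\end{gather*}
Then $32\mu/Q=\epsilon$ and $\mu^2=16Q|\mathcal E|\ge D+2Q$.

The network has the following parts.
\begin{itemize}
\item For each $e\in\mathcal E$ there is a \emph{hub} $h_e$, fed by $16Q$ \emph{wires} $s\to u\to u'\to h_e$. Each wire has its own single-antenna relays $u,u'$. We call $(u,u')$ its middle link.
\item Each vertex $g$ is a relay, with links $h_e\to g$ for the edges $e\ni g$, and a link $g\to t$. It has $8Q$ antennas, except that $g_\ov$ has $8Q+2Q/9$.
\item The players $a$ and $b$ have $Q$ antennas each. Player $a$ has links from $s$ and from the hubs of the edges $e_i^a$. Player $b$ has links from $s$ and from the hubs of the edges $e_i^b$.
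\item The \emph{exclusion branch} has relays $\bar a,w_\ex,z_\ex$, and links $a\to\bar a\to w_\ex$, $b\to w_\ex$ and $w_\ex\to z_\ex\to g_\ov$.
\item The \emph{overlap branch} has relays $w_\ov,z_\ov$, and links $a\to w_\ov$, $b\to w_\ov$ and $w_\ov\to z_\ov\to g_\ex$.
\end{itemize}
Relay $\bar a$ has $Q$ antennas, and $w_\ex,w_\ov$ have $2Q$ each. The nodes $s,t,h_e,z_\ex,z_\ov$ are \emph{large}, and the others are \emph{small}. If the small nodes have $N_0$ antennas in all, each large node has $(1+\mu)N_0$.

The network is acyclic and has polynomial size. No link joins two large nodes. The players have no upstream link in common.

\subsubsection{Step 3 - Achievability when $\xi\in\mathcal L$}

For a middle link with coefficient $h$, put
\begin{equation*}
\beta=\min\{1,\ \log(1+\rho|h|^2)/\log\rho\}.
\end{equation*}
Let $\beta_e$ be the mean of $\beta$ over the wires of $e$. We have $\rho^{1-\beta}\le\max\{1,|h|^{-2}\}$, and the right side has finite moments of every order less than $1$. By Markov's inequality, $\sum(1-\beta)\le D+2Q$ outside an event of probability $\dotleq\rho^{-D-2Q}$. Equivalently,
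\begin{equation}\label{eq:budget}
\sum_e\beta_e\ge\binom K2-\frac18 .
\end{equation}

A \emph{load} for a state assigns nonnegative numbers $f_{uv}$ to the active links other than middle links. At each small node, their sum must not exceed its number of antennas.

\begin{lem}\label{lem:load}
Outside an event of probability $O(\rho^{-\mu^2})$, every state, cut and load satisfy
\begin{equation*}
C_{\omega,\sigma}\ge\Big(\sum f_{uv}+\sum\beta-6\mu\Big)\log\rho ,
\end{equation*}
where the sums are over the active links leaving $\omega$.
\end{lem}

\begin{proof}
The active links form a bipartite graph, so every load is a convex combination of integer loads. It suffices to treat each of the finitely many integer loads. Middle links are isolated $1\times1$ blocks of the cut matrix, and give the second sum. Let $\mathbf G$ be the rest of the matrix.

Let $\mathbf X$ be an independent Rayleigh matrix with $\mu$ columns and with rows $\mathbf X_j$. Gaussian integration gives
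\begin{align*}
\E\det(I+\rho\mathbf G^\dagger\mathbf G)^{-\mu}&=\E\,e^{-\rho\|\mathbf{GX}\|^2}\\
&=\E\prod_i\det\Big(I+\rho\sum_{j\in S_i}\mathbf X_j^\dagger\mathbf X_j\Big)^{-1},
\end{align*}
where $S_i$ is the support of row $i$ of $\mathbf G$. This moment can only increase when entries of $\mathbf G$ are replaced by zero.

Give each crossing link $f_{uv}$ antennas at each end, disjointly. If it has a large end, give it $\mu$ more antennas there. For each of the five other links, remove $\mu$ antennas at one end, or drop the link if $f_{uv}\le\mu$. Replace all entries outside these blocks by zero.

Up to transposition, each block $\mathbf B$ has size $f\times(f+\mu)$, and the values of $f$ sum to at least $\sum f_{uv}-5\mu$. The determinant of $\mathbf{BB}^\dagger$ is a product of independent Gamma variables with shapes $\mu+1,\dots,\mu+f$. Each of these has $(-\mu)$th moment at most $1$. Thus
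\begin{equation*}
\E\det(I+\rho\mathbf G^\dagger\mathbf G)^{-\mu}\le\rho^{-\mu(\sum f_{uv}-5\mu)},
\end{equation*}
and Markov's inequality finishes the proof.
\end{proof}

The schedule has $36$ slots, indexed by a function $F$ from Lemma~\ref{lem:tests}, a phase in $\{1,2\}$ and a counter in $\{1,2,3\}$. Each function is extended arbitrarily to strings that are not questions.
\begin{itemize}
\item The relays $u$ and $h_e$ listen in phase 1 and transmit in phase 2. The relays $u'$ and $g$ do the opposite.
\item Player $a$ sets $x_i=1$ if $\beta_{e_i^a}>1/2$, and $x_i=0$ otherwise. It transmits exactly when $F(x)=1$. Player $b$ reads $y$ in the same way, and transmits exactly when $F(y)=0$.
\item Relay $\bar a$ takes the mode opposite to $a$. Relay $w_\ex$ listens exactly when $b$ transmits.
\item Relay $w_\ov$ listens when both players transmit, or when one transmits and the counter is not $3$. Otherwise it transmits.
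\item Each relay $z$ takes the mode opposite to its $w$.
\end{itemize}
Every decision uses only upstream CSI.

Assume \eqref{eq:budget} and the conclusion of Lemma~\ref{lem:load}. We will choose a load for each slot, and an $s$--$t$ flow of value $(4K+1)Q$. The flow will be bounded by the average load on each link, and by $\beta/2$ on each middle link. It then follows that $\bar C\ge r\log\rho$, and \eqref{eq:ach} gives $d(r)\ge D+2Q$.

The wires can bring $8Q\beta_e$ to hub $h_e$. Each vertex can pass $4Q$, divided arbitrarily among its hubs. By the max-flow min-cut theorem, this part of the network carries
\begin{equation*}
\min_U\Big\{4Q|U|+8Q\sum_{e\not\subseteq U}\beta_e\Big\},
\end{equation*}
where $U$ ranges over sets of vertices. If this is at least $(4K+1)Q$, we are done.

Otherwise a minimizer has $|U|=K-j$ with $j\ge0$, and $\sum_{e\not\subseteq U}\beta_e<j/2+1/8$. By \eqref{eq:budget},
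\begin{equation*}
\binom K2-\frac14-\frac j2<\sum_{e\subseteq U}\beta_e\le\binom{K-j}2\le\binom K2-j .
\end{equation*}
So $j=0$ and $U$ is a $K$-clique. Moreover $\beta_e>3/4$ for the edges in $U$, and $\beta_e<1/8$ for all others. The players therefore read the test $(x,y)$ encoded by $U$.

Feed each $g\in U$ from its own edge of a cycle through $U$. Each of these hubs can supply more than $6Q$, so $g$ passes its full $n_g/2$. This carries $4KQ$ in an exclusion test, and $4KQ+Q/9$ in an overlap test. The rest goes through the players.

In an exclusion test, the slots split into two halves. In one half, $a$ listens to $s$, while $\bar a$ and $b$ transmit to $w_\ex$. In the other half, $a$ transmits to $\bar a$, $b$ listens to $s$, and $w_\ex$ transmits to $z_\ex$. With load $2Q$ on the last link and $Q$ on the others, a flow of $Q$ reaches $z_\ex$.

In an overlap test, both players transmit in $1/3$ of the slots, and each transmits alone in $1/6$ of them. So each player delivers $Q(1/3+1/9)=4Q/9$ to $w_\ov$, which is less than the $Q/2$ it can receive. Relay $w_\ov$ transmits in $4/9$ of the slots with load $2Q$. A flow of $8Q/9$ reaches $z_\ov$.

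In both cases, the relay $z$ feeds a vertex outside $U$, which is so far unused. This link is active in at least $1/4$ of the slots, with load $8Q$, so the flow continues to $t$. The total is $(4K+1)Q$, as required.

This argument used $F$ only through the law of $(F(x),F(y))$ for the single test encoded by $U$. A genie can produce that law for any $\xi$. Hence $d^*(r)\ge D+2Q$ for every input.

\subsubsection{Step 4 - Converse when $\xi\notin\mathcal L$}

Suppose that $d(r)>D$. By \eqref{eq:dmt} and Lemma~\ref{lem:mm}, there is a $D_1>D$ with the following property. For all large $\rho$, some list of rules earns on average more than $(r-\mu)\log\rho$ against every $\rho^{-D_1}$-adversary.

For each test, fix a clique $U$ that encodes it. Condition on $|h|^2\le1/\rho$ for the $D$ middle links of the edges not contained in $U$. This event has probability at least $(2\rho)^{-D}$, which exceeds $\rho^{-D_1}$ for large $\rho$.

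Independently of the channel, choose a cut containing the following nodes:
\begin{itemize}
\item $s$, all relays $u$, and the relays $u'$ and $h_e$ of the edges in $U$;
\item each $g\in U$, with probability $1/2$;
\item all relays of the branch that does not match the type of the test;
\item in an exclusion test, one of $\emptyset$, $\{a,b\}$, $\{a,b,\bar a\}$ and $\{a,b,\bar a,w_\ex\}$, chosen uniformly;
\item in an overlap test, $\{a,b\}$ with probability $2/3$, and $\{a,b,w_\ov\}$ otherwise.
\end{itemize}

The faded middle links contribute at most $D$ bits. The rest of the cut matrix contributes at most $\log\rho$ times its rank, plus $N\log(1+\|\bH\|^2)$, which has bounded mean. We bound the expected rank by subadditivity.

A vertex $g\in U$ contributes at most $n_g$, and only if it listens outside the cut or transmits inside it. Its expected contribution is at most $n_g/2$ in either mode. These terms cover all links from hubs to vertices, all links to $t$, and the output of the nonmatching branch. Every remaining crossing link enters a player or a relay of the matching branch.

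Write $T_v$ and $L_v$ for the indicators that $v$ transmits and listens. In an exclusion test, with $w=w_\ex$, the remaining links contribute on average at most
\begin{equation*}
\frac Q4\big(L_a+L_b+T_aL_{\bar a}+T_{\bar a}L_w+2T_bL_w+2T_w\big).
\end{equation*}
Checking the two modes of $w$ shows that this is at most $Q(1-T_aT_b/4)$. In an overlap test, with $w=w_\ov$, they contribute at most
\begin{equation*}
\frac{2Q}3\big((T_a+T_b)L_w+T_w\big)\le\frac{2Q}3(1+T_aT_b).
\end{equation*}

Let $p$ be the probability that both players transmit, under a uniformly chosen rule from the list. The payoff divided by $\log\rho$ is at most $o(1)$ plus
\begin{align*}
&(4K+1)Q-Qp/4&&\text{(exclusion)},\\
&(4K+1)Q-\tfrac23Q(\tfrac13-p)&&\text{(overlap)}.
\end{align*}
It exceeds $(4K+1)Q-7\mu$. For large $\rho$, therefore, $p\le32\mu/Q=\epsilon$ in every exclusion test, and $p\ge1/3-\epsilon$ in every overlap test.

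Under these adversaries, $\bH_{[a]}$ and $\bH_{[b]}$ are independent. The law of $\bH_{[a]}$ depends only on $x$, and that of $\bH_{[b]}$ only on $y$. Choose a rule uniformly from the list. For each $x$, sample $\bH_{[a]}$ independently from its law, and let $A(x)$ indicate that $a$ transmits. Define $B(y)$ in the same way for $b$. In every test, $\Pr\{A(x)=B(y)=1\}=p$. This contradicts part 2) of Lemma~\ref{lem:tests}, so $d(r)\le D$.

\end{document}
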